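\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\we}{\bigwedge\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}
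\DeclareMathOperator{\col}{col}

\begin{document}

\title[Truncated Grassmannians and Schur functors]
{Truncated Grassmannians: Schur functors, low-rank matrices, and monomial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin and Makhlin on the modules dual to
the graded pieces of the coordinate rings of truncated Grassmannians. Each of
these modules is the linear span of the maps $F(A)$, where $A$ is a matrix and
$F$ is a tensor product of truncated exterior algebra functors. The truncated
Cauchy formula then follows from the Pieri rule. The relations needed for the
monomial basis come from taking $A$ of small rank.
\end{abstract}

\maketitle

\section{Introduction}
On the big cell of a Grassmannian, the Pl\"ucker coordinates are the minors of a
matrix. Forgetting the minors above a given size produces a truncated
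Grassmannian. Feigin and Makhlin \cite{FM26} decomposed the coordinate rings of
these varieties into irreducible representations and found monomial bases of the
dual modules. The purpose of this note is to prove their result by a shorter and
more elementary argument.

Let $V$ be a complex vector space with basis $v_1,\dots,v_n$, and let
$1\le d\le n-d$. Write $V=V_d\oplus V_{n-d}$, with the summands spanned by
$v_1,\dots,v_d$ and by $v_{d+1},\dots,v_n$. The abelian Lie algebra
$\fa_d=\Hom(V_d,V_{n-d})\subset\mgl(V)$ has a basis of matrix units $E_{i,j}$
indexed by
\[
P_d=\{(i,j):\ d<i\le n,\ 1\le j\le d\}.
\]
For $r\in[d]=\{1,\dots,d\}$, let $V^r$ be the $\fa_d$-module obtained from
$\we^dV$ by setting to zero the wedge monomials with more than $r$ factors from
$V_{n-d}$. Let $v^r\in V^r$ be the class of $v_1\wedge\dots\wedge v_d$. For
$\br\subset[d]$, the partial truncated Grassmannian
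$\Gr^\br\subset\prod_{r\in\br}\bP(V^r)$ is the closure of the set of points
$([\exp(A)v^r])_{r\in\br}$, $A\in\fa_d$. For
$\bm=(m_1,\dots,m_d)\in\bZ_{\ge0}^d$, put
\[
v_\bm=\bigotimes_{r=1}^d(v^r)^{\T m_r},\qquad
V_\bm=\U(\fa_d)v_\bm\subset\bigotimes_{r=1}^d(V^r)^{\T m_r}.
\]

Let $h_1\ge\dots\ge h_M$ be the list in which each $r$ appears $m_r$ times, and
let $\La_\bm$ be the partition with these column heights. The number of cells in
its first $k$ rows is
\[
N_k=\sum_{c=1}^M\min(k,h_c)=\sum_{r=1}^d\min(k,r)\,m_r .
\]
For a partition $\la$ of any size, we write $\la\le\La_\bm$ if
$\la_1+\dots+\la_k\le N_k$ for all $k$. We denote by $\ell(\la)$ the number of
nonzero rows of $\la$ and by $\Sigma_\la$ its Schur functor.

\begin{theoremA}[Feigin--Makhlin]\label{thm:A}
As an $\msl(V_d)\oplus\mgl(V_{n-d})$-module,
\begin{equation}\label{eq:Cauchy}
V_\bm\simeq\bigoplus_{\substack{\la\le\La_\bm\\ \ell(\la)\le d}}
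\Sigma_\la V_d^*\T\Sigma_\la V_{n-d}.
\end{equation}
For every $\br\subset[d]$, the multihomogeneous coordinate ring of $\Gr^\br$ is
$\bigoplus_\bm V_\bm^*$, the sum being over the tuples $\bm$ supported on $\br$.
\end{theoremA}

Order $P_d$ componentwise. The width $w(P)$ of a subset $P\subset P_d$ is the
largest size of an antichain in $P$. Let $S_\bm$ be the set of integer points of
the polytope
\[
X_\bm=\Big\{x\in\bR_{\ge0}^{P_d}:\ \sum_{\alpha\in P}x_\alpha\le N_{w(P)}
\ \text{ for all }P\subset P_d\Big\}.
\]
For $\bs\in\bZ_{\ge0}^{P_d}$, write $E^\bs=\prod E_{i,j}^{s_{i,j}}\in\U(\fa_d)$.

\begin{theoremA}[Feigin--Makhlin]\label{thm:B}
The module $V_\bm$ has the basis $(E^\bs v_\bm)_{\bs\in S_\bm}$.
\end{theoremA}

These statements make up \cite[Theorem 5.9 and Proposition 6.6]{FM26}. The proof
given there has three steps. First, $S_\bm$ is counted by means of the RSK
correspondence and Greene's theorem. Second, the monomials are shown to span by
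applying suitable products of raising operators to monomial relations; for the
details of this step the reader is sent to \cite{Fe24}. Third, the determinantal
highest weight vectors of \cite{DCEP80} are shown to act nontrivially on $v_\bm$,
by an induction that tracks coefficients in the tensor product. A second proof of
\eqref{eq:Cauchy}, in \cite[Theorem 6.7]{FM26}, relies on the
De Concini--Eisenbud--Procesi decomposition of products of determinantal ideals
\cite{DCEP80}.

We keep the count, which is needed only for Theorem~\ref{thm:B}. The other two
steps are replaced by consequences of the single formula
\[
\exp(A)v_\bm=F_\bm(A),\qquad
F_\bm=\bigotimes_{c=1}^M\Big(\we^0\oplus\we^1\oplus\dots\oplus\we^{h_c}\Big).
\]
For $M=1$ the formula is essentially \cite[Lemma 2.6]{FM26}. What we exploit is
that $F_\bm$ is a functor. Splitting it into Schur functors makes all the maps
$F_\bm(A)$ block diagonal at once, and every block with $\ell(\la)\le d$ is
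nonzero when $A$ is injective. This gives \eqref{eq:Cauchy} without highest
weight vectors, determinantal ideals, or the classical Cauchy formula.
Furthermore, the formula shows that $A^{N_k+1}v_\bm=0$ when $\rk A\le k$.
Extracting one coefficient of a power of $A$ then yields the relation needed to
eliminate a monomial outside $S_\bm$.

Several of the ideas have earlier sources. The span of the maps $F_\bm(A)$ is
dual to a coefficient space in the sense of Schur's theory \cite{Gr80}, and a
related theorem of Whitehead decomposes products of Cauchy components (see
\cite[Remark 1.9]{BCV13}). The induction in Lemma~\ref{lem:shapes} is the greedy
procedure familiar from the Gale--Ryser theorem \cite{Ga57,Ry57}; it takes the
place of \cite[Lemma 5.6]{FM26}. Sturmfels and Sullivant \cite{SS06} matched
sums of $k$ rank-one matrices with unions of $k$ chains in their work on secant
ideals. The polynomials $Q(\bs)$ below are multiples of generalized permanents,
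whose leading terms are combined with RSK in \cite{PSS26}. Finally, two results
close to Theorem~\ref{thm:B} predate \cite{FM26}. Bruns and Conca found the
initial ideals of products of determinantal ideals using the straightening law,
primary decomposition, and RSK \cite{BC03}. Raghavan, Samuel, and Subrahmanyam
obtained an analogous basis for quotients of the symmetric group algebra using
Kazhdan--Lusztig cells \cite[Theorem 2]{RSS09}. Our proof does not depend on any
of the results mentioned in this paragraph.

Section~\ref{sec:prelim} states the classical facts that we do use.
Section~\ref{sec:polytopes} contains two lemmas on integer matrices. The
decomposition and the basis are obtained in Section~\ref{sec:rep}, and the
coordinate rings are identified in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}
All vector spaces are complex. Since $\fa_d$ is abelian, $\U(\fa_d)$ is the
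polynomial ring in the $E_{i,j}$. Powers of elements of $\fa_d$ are taken in this
ring.

\subsection{Schur functors}
The $GL(Z)$-module $\Sigma_\la Z$ is zero if $\ell(\la)>\dim Z$. The remaining
modules $\Sigma_\la Z$ are irreducible and pairwise non-isomorphic, and
$\dim\Sigma_\la Z$ is the number of semistandard tableaux of shape $\la$ on
$\dim Z$ letters \cite[Chapter 8]{Fu97}. Consequently, the spaces
\[
R_\la=\Hom(\Sigma_\la V_d,\Sigma_\la V_{n-d})
\simeq\Sigma_\la V_d^*\T\Sigma_\la V_{n-d},\qquad \ell(\la)\le d,
\]
are pairwise non-isomorphic irreducible modules of
$L=GL(V_d)\times GL(V_{n-d})$.

We use the Pieri rule in the form of an isomorphism of functors
\begin{equation}\label{eq:Pieri}
\Sigma_\mu\T\we^i\simeq\bigoplus_\la\Sigma_\la ,
\end{equation}
where $\la$ runs over the partitions obtained from $\mu$ by adding $i$ cells, no
two in the same row \cite[Chapter I, (5.17) and Appendix A]{Mac95}.

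\subsection{Chains and the RSK correspondence}
Dilworth's theorem \cite{Dil50} says that a finite poset has width at most $k$
if and only if it is a union of $k$ chains. Here chains may be empty, and they
can always be taken disjoint. We regard elements of $\bZ_{\ge0}^{P_d}$ as
matrices.

\begin{thm}[Knuth \cite{Kn70}, Greene \cite{G74}]\label{thm:RSK}
There is a bijection from $\bZ_{\ge0}^{P_d}$ to the set of pairs of semistandard
tableaux of equal shape, one on $d$ letters and the other on $n-d$ letters, with
the following property. If $\bs$ is sent to a pair of shape $\la$, then
$\la_1+\dots+\la_k$ is the largest sum of the entries of $\bs$ over a union of
$k$ chains in $P_d$.
\end{thm}

A textbook account is \cite[\S\S3.1, 4.1]{Fu97}. There the matrix is encoded by
listing its cells $(i,j)$ lexicographically, with multiplicities $s_{i,j}$. The
sublists supported on chains are those along which $j$ weakly increases.

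\section{Polytopes}\label{sec:polytopes}
Here we count the points of $S_\bm$ and introduce the statistic that will govern
the reduction of monomials. The first lemma and its proof are due to Feigin and
Makhlin \cite[Corollary 4.3]{FM26}.

\begin{lem}\label{lem:count}
One has $|S_\bm|=\sum\dim R_\la$, summed over $\la\le\La_\bm$ with
$\ell(\la)\le d$.
\end{lem}
\begin{proof}
The sequence $N_k$ is nondecreasing. By Dilworth's theorem, $\bs$ therefore lies
in $S_\bm$ if and only if, for all $k$, its sum over every union of $k$ chains is
at most $N_k$. By Theorem~\ref{thm:RSK}, this says that the shape $\la$ attached
to $\bs$ satisfies $\la\le\La_\bm$. There are $\dim R_\la$ pairs of tableaux of
shape $\la$ if $\ell(\la)\le d$, and none otherwise.
\end{proof}

For $\bs\in\bZ_{\ge0}^{P_d}$, let $\row(\bs)$ and $\col(\bs)$ be the vectors of
row sums and column sums. Write $\bt\sim\bs$ if $\row(\bt)=\row(\bs)$ and
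$\col(\bt)=\col(\bs)$. Set
\[
\bs!=\prod_{i,j}s_{i,j}!,\qquad \varphi(\bs)=\sum_{i,j}ij\,s_{i,j}.
\]

\begin{lem}\label{lem:chain}
If $\bs$ is supported on a chain, $\bt\sim\bs$, and $\bt\ne\bs$, then
$\varphi(\bt)<\varphi(\bs)$.
\end{lem}
\begin{proof}
Let $\bt$ maximize $\varphi$ on the finite set of matrices equivalent to $\bs$.
We must show that $\bt=\bs$. Suppose that the support of $\bt$ contains cells
$(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$. Moving one unit from each of them
to $(i,j)$ and $(i',j')$ preserves the row and column sums and raises $\varphi$
by $(i'-i)(j'-j)>0$. This is impossible, so $\bt$ is supported on a chain. A
matrix supported on a chain is determined by its row and column sums, because
listing its cells in increasing order, with multiplicities, sorts both
coordinates. Hence $\bt=\bs$.
\end{proof}

\section{Representations}\label{sec:rep}
We first compute the orbit of $v_\bm$, and then read off from it both the
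relations and the decomposition. Throughout, the natural action of $L$ on $V^r$
is twisted by the character $\det^{-1}$ of $GL(V_d)$, so that $v^r$ is fixed. The
twist does not affect the action of $\msl(V_d)\oplus\mgl(V_{n-d})$.

\subsection{The orbit of the cyclic vector}
Consider the functors
\[
\we^{\le r}=\we^0\oplus\dots\oplus\we^r,\qquad
F_\bm=\we^{\le h_1}\T\dots\T\we^{\le h_M}.
\]
Each $A\in\fa_d$ is a linear map $V_d\to V_{n-d}$, and so it induces a linear map
$F_\bm(A)\colon F_\bm(V_d)\to F_\bm(V_{n-d})$.

\begin{lem}\label{lem:orbit}
The vectors $\exp(A)v_\bm$, $A\in\fa_d$, span $V_\bm$. There is an
$L$-equivariant embedding $V_\bm\subset\Hom(F_\bm(V_d),F_\bm(V_{n-d}))$ under
which
\begin{equation}\label{eq:orbit}
\exp(A)v_\bm=F_\bm(A).
\end{equation}
\end{lem}
\begin{proof}
As a function of the entries of $A$, the vector $\exp(A)v_\bm$ is a polynomial
with coefficients $E^\bs v_\bm/\bs!$. The values of a polynomial span the same
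space as its coefficients, which proves the first claim.

Put $\omega=v_1\wedge\dots\wedge v_d$. Identify $\we^{d-i}V_d$ with
$(\we^iV_d)^*$ by the rule $u\wedge y=y(u)\,\omega$, where $u\in\we^iV_d$ and
$y\in\we^{d-i}V_d$. This gives an isomorphism of $L$-modules
\[
V^r=\bigoplus_{i=0}^r\we^iV_{n-d}\T\we^{d-i}V_d\simeq
\bigoplus_{i=0}^r\Hom\Big(\we^iV_d,\we^iV_{n-d}\Big),
\]
and the right-hand side lies in $\Hom(\we^{\le r}V_d,\we^{\le r}V_{n-d})$. For
$J\subset[d]$, let $v_J$ be the corresponding wedge monomial, and define the sign
$\varepsilon_J$ by $v_J\wedge v_{[d]\setminus J}=\varepsilon_J\omega$. Then
\[
\exp(A)\omega=(v_1+Av_1)\wedge\dots\wedge(v_d+Av_d)
=\sum_{J\subset[d]}\varepsilon_J\,\Big(\we^{|J|}A\Big)(v_J)\wedge v_{[d]\setminus J}.
\]
Thus $\exp(A)v^r$ is identified with $\we^{\le r}A$. Taking the tensor product
over $r=h_1,\dots,h_M$ gives the embedding and \eqref{eq:orbit}.
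\end{proof}

\subsection{Relations}
Suppose that $\rk A\le k$. Then $\we^iA=0$ for $i>k$, so
$\exp(zA)v_\bm=F_\bm(zA)$ is a polynomial in the scalar $z$ of degree at most
$\sum_c\min(k,h_c)=N_k$. Therefore
\begin{equation}\label{eq:rank}
A^Nv_\bm=0\qquad\text{whenever }\rk A\le k\text{ and }N>N_k .
\end{equation}

\begin{prop}\label{prop:span}
Every element of $V_\bm$ is a linear combination of the vectors $E^\bs v_\bm$
with $\bs\in S_\bm$.
\end{prop}
\begin{proof}
Let $\bs\in\bZ_{\ge0}^{P_d}\setminus S_\bm$. By induction on $\varphi$, it is
enough to express $E^\bs v_\bm$ through vectors $E^\bt v_\bm$ with
$\varphi(\bt)<\varphi(\bs)$. By Dilworth's theorem, there are disjoint chains
$C_1,\dots,C_k$ over whose union the entries of $\bs$ sum to some $N>N_k$. Write
$\bs=\bs^0+\bs^1+\dots+\bs^k$, where $\bs^l$ is the restriction of $\bs$ to $C_l$
for $l\ge1$.

For any scalars $p_{l,i}$ and $q_{l,j}$, the matrix
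\[
A=\sum_{l=1}^k\ \sum_{(i,j)\in P_d}p_{l,i}\,q_{l,j}\,E_{i,j}
\]
has rank at most $k$, so $A^Nv_\bm=0$ by \eqref{eq:rank}. In multi-index
notation, the multinomial theorem reads
\[
\frac{A^N}{N!}=\sum_{\bt^1,\dots,\bt^k}\ \prod_{l=1}^k
p_l^{\row(\bt^l)}\,q_l^{\col(\bt^l)}\,\frac{E^{\bt^l}}{\bt^l!},
\]
where the sum is over $k$-tuples in $\bZ_{\ge0}^{P_d}$ whose entries total $N$.
Take the coefficient of $\prod_lp_l^{\row(\bs^l)}q_l^{\col(\bs^l)}$ in the
identity $A^Nv_\bm=0$ and multiply it by $E^{\bs^0}$. The result is
\[
E^{\bs^0}\,Q(\bs^1)\cdots Q(\bs^k)\,v_\bm=0,\qquad\text{where}\quad
Q(\bs^l)=\sum_{\bt\sim\bs^l}\frac{E^\bt}{\bt!}.
\]
Choosing the term $\bt=\bs^l$ in every factor $Q(\bs^l)$ gives a nonzero multiple
of $E^\bs v_\bm$. By Lemma~\ref{lem:chain} and the additivity of $\varphi$, every
other choice gives a monomial with a smaller value of $\varphi$.
\end{proof}

\subsection{Decomposition and basis}
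Repeated use of \eqref{eq:Pieri} gives an isomorphism of functors
\begin{equation}\label{eq:split}
F_\bm\simeq\bigoplus_\la\Sigma_\la^{\oplus n_\la}.
\end{equation}
Here $n_\la>0$ if and only if $\la$ can be built from the empty partition in $M$
steps, where step $c$ adds at most $h_c$ cells, no two in the same row, and every
intermediate shape is a partition.

\begin{lem}\label{lem:shapes}
One has $n_\la>0$ if and only if $\la\le\La_\bm$.
\end{lem}
\begin{proof}
Step $c$ adds at most $\min(k,h_c)$ cells to the first $k$ rows. Hence $n_\la>0$
implies $\la\le\La_\bm$.

For the converse, note that the number of cells of $\la$ to the right of column
$b$ is
\[
\tau_b(\la)=\max_{k\ge0}\,(\la_1+\dots+\la_k-kb).
\]
So $\la\le\La_\bm$ implies $\tau_b(\la)\le\tau_b(\La_\bm)$, that is,
\begin{equation}\label{eq:tails}
\tau_b(\la)\le h_{b+1}+\dots+h_M\qquad\text{for }0\le b\le M.
\end{equation}
We show by induction on $M$ that every $\la$ satisfying \eqref{eq:tails} can be
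built. If $M=0$, then $\la$ is empty. If $M>0$, remove one cell from each of the
$\min(h_M,\ell(\la))$ longest rows of $\la$, preferring lower rows in case of a
tie. This leaves a partition $\mu$. Let $0\le b<M$. If at least $h_M$ rows of
$\la$ are longer than $b$, then
\[
\tau_b(\mu)=\tau_b(\la)-h_M\le h_{b+1}+\dots+h_{M-1}.
\]
Otherwise every row longer than $b$ has been shortened, and
\[
\tau_b(\mu)=\tau_{b+1}(\la)\le h_{b+2}+\dots+h_M\le h_{b+1}+\dots+h_{M-1}.
\]
By induction, $\mu$ can be built in the first $M-1$ steps. Step $M$ restores the
removed cells.
\end{proof}

\begin{thm}\label{thm:main}
The $L$-module $V_\bm$ is isomorphic to the direct sum of the $R_\la$ with
$\la\le\La_\bm$ and $\ell(\la)\le d$. It has the basis
$(E^\bs v_\bm)_{\bs\in S_\bm}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:orbit}, $V_\bm$ is the span of the maps $F_\bm(A)$. Since
\eqref{eq:split} is an isomorphism of functors, it is compatible with the action
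of $L$, and it turns each $F_\bm(A)$ into a block diagonal map with $n_\la$
copies of the block $\Sigma_\la A$. The blocks with $\ell(\la)>d$ are zero.
Discarding them and the repeated blocks does not change the linear relations
among these maps. In view of Lemma~\ref{lem:shapes}, $V_\bm$ is therefore
isomorphic to the $L$-submodule spanned by the tuples
\[
(\Sigma_\la A)_\la\ \in\bigoplus_{\substack{\la\le\La_\bm\\ \ell(\la)\le d}}R_\la,
\qquad A\in\fa_d .
\]
Choose an injective $A$, which exists because $d\le n-d$. Then $A$ has a left
inverse, hence so does each $\Sigma_\la A$, and all components of the tuple are
nonzero. The $R_\la$ are irreducible and pairwise non-isomorphic, so a submodule
with a nonzero projection to each of them is the whole sum. This proves the first
claim.

Lemma~\ref{lem:count} now gives $\dim V_\bm=|S_\bm|$, so the spanning family of
Proposition~\ref{prop:span} is a basis.
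\end{proof}

This establishes \eqref{eq:Cauchy} and Theorem~\ref{thm:B}. For the untwisted
action of $\mgl(V_d)\oplus\mgl(V_{n-d})$, the right-hand side of
\eqref{eq:Cauchy} must be tensored with $(\we^dV_d)^{\T M}$.

\begin{rem}
The proof of Proposition~\ref{prop:span} uses no property of $v_\bm$ other than
\eqref{eq:rank}. Hence the annihilator of $v_\bm$ in $\U(\fa_d)$ is generated by
the powers $A^{N_k+1}$ with $\rk A\le k$ and $k\in[d]$.
\end{rem}

\begin{example}
Take $n=4$, $d=2$, and $\bm=(1,1)$, so that $N_1=2$ and $N_2=3$. Then
\[
F_\bm=\we^{\le2}\T\we^{\le1}\simeq
\Sigma_\varnothing\oplus\Sigma_{(1)}^{\oplus2}\oplus\Sigma_{(2)}\oplus
\Sigma_{(1,1)}^{\oplus2}\oplus\Sigma_{(2,1)}\oplus\Sigma_{(1,1,1)} .
\]
Dropping the repetitions and the shape with three rows, we find
$\dim V_\bm=1+4+9+1+4=19$. The basis is given by the $15$ monomials of degree at
most two and the $4$ cubic monomials divisible by $E_{3,2}E_{4,1}$. A typical
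relation from the proof of Proposition~\ref{prop:span} is
$\big(\tfrac12E_{3,1}^2E_{4,2}+E_{3,1}E_{3,2}E_{4,1}\big)v_\bm=0$.
\end{example}

\section{Varieties}\label{sec:var}
It remains to prove the second assertion of Theorem~\ref{thm:A}, which follows by
the standard argument for orbit closures. The product on $\bigoplus_\bm V_\bm^*$
is, by definition, dual to the $\fa_d$-equivariant inclusions
$V_{\bm+\bm'}\subset V_\bm\T V_{\bm'}$ that send $v_{\bm+\bm'}$ to
$v_\bm\T v_{\bm'}$.

\begin{prop}\label{prop:ring}
Let $\br\subset[d]$. The sum of the spaces $V_\bm^*$ with $\bm$ supported on
$\br$ is isomorphic, as a graded algebra, to the multihomogeneous coordinate ring
of $\Gr^\br$.
\end{prop}
\begin{proof}
A form of multidegree $\bm$ on $\prod_{r\in\br}V^r$ vanishes on $\Gr^\br$ if and
only if its pullback along $A\mapsto(\exp(A)v^r)_{r\in\br}$ is zero. So the
degree $\bm$ component of the coordinate ring is the space of such pullbacks.
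These are the functions
\[
A\mapsto\xi(\exp(A)v_\bm),\qquad \xi\in\Big(\bigotimes_r(V^r)^{\T m_r}\Big)^*.
\]
Since the vectors $\exp(A)v_\bm$ span $V_\bm$, this space of functions is
$V_\bm^*$. Multiplication of functions agrees with the product defined above,
because $\exp(A)v_{\bm+\bm'}=\exp(A)v_\bm\T\exp(A)v_{\bm'}$.
\end{proof}

\end{document}
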